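\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\mc{\mathcal}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\Dv{\operatorname{Div}}
\def\curl{\operatorname{curl}}
\def\Ric{\operatorname{Ric}}
\def\dd{\mathrm{d}}

\begin{document}

\title{{\bf Dynamic and Thermodynamic Instabilities and the Number of Negative Modes of Static Anti-de Sitter Black Holes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonconformal negative modes of an arbitrary static vacuum black hole with negative cosmological constant are counted exactly, in every dimension $n\ge4$ and without any spatial symmetry. Each thermodynamic instability is shown to contribute one negative mode, and each Lorentzian perturbation growing like $e^{\omega t}$ to contribute $2\lceil\omega/2\pi T\rceil-1$. There are no others. A black hole is therefore free of negative modes if and only if it is both dynamically and thermodynamically stable. The correspondence found numerically by Prestidge for spherical perturbations of Schwarzschild-anti-de Sitter is a special case.
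\end{abstract}

\section{Introduction}

A Euclidean black hole can describe a state of thermal equilibrium only if its action is a local minimum once the conformal factor has been dealt with \cite{GHP}. The obstruction is a negative eigenvalue of the operator which governs transverse and trace-free fluctuations, such as that found for Schwarzschild by Gross, Perry and Yaffe \cite{GPY}. Hawking and Page \cite{HP} conjectured that in Schwarzschild-anti-de Sitter this negative mode is lost just when the heat capacity becomes positive. Prestidge \cite{P} confirmed this for $n=4$, 5 and 7 by numerical integration, with attention restricted to static and spherically symmetric perturbations.

One half of the correspondence has a general explanation. Developing the reduced action of Whiting and York \cite{WY}, Reall \cite{R} showed that a negative heat capacity forces a negative mode to exist. His argument explores only a small family of geometries and so cannot yield the converse, as is noted in \cite{MPS}. The converse has been studied one background at a time, for example for spherical black holes in cavities \cite{GR,MS}. For Schwarzschild-anti-de Sitter, Chru\'sciel, Delay and Klinger \cite{CDK,Kl} exclude zero modes away from the critical radius when $n=4$, and for ranges of the mass when $n>4$, by separation of variables. More recently Ozuch \cite{O} has constructed negative modes on large classes of Ricci-flat instantons. None of these methods counts the negative modes of a black hole which is not known explicitly.

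In Lorentzian signature there is a general theory. Hollands and Wald \cite{HW} characterise dynamic stability by positivity of a canonical energy on perturbations of fixed mass, and this energy is extended to anti-de Sitter space in \cite{GHIW}. For asymptotically flat black holes, Prabhu and Wald \cite{PW} split it into a positive kinetic part and a potential part, and construct from these a self-adjoint operator whose negative spectrum signals exponential growth. Their construction is the model for section five below.

It is easy to guess how the two theories ought to be related. An inverted oscillator with growth rate $\omega$ has, at temperature $T$, one negative mode for each Matsubara frequency of modulus less than $\omega$. Ivo, Maldacena and Sun \cite{IMS} use this rule to account for the phase of the path integral on products $S^p\times M_q$, where the unstable fields reduce to scalars. For a general black hole, however, the Euclidean problem maximises over a conformal factor, while the Lorentzian problem imposes constraints. Schleich \cite{S} reconciled the two procedures about flat space. At a horizon they lead to different boundary conditions, and the constrained problem has infinitely many spurious growing modes.

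The purpose of this paper is to prove the relation in general. Consider any static, conformally compact vacuum black hole of dimension $n\ge4$ with a smooth Euclidean section and surface gravity $\kappa=2\pi T$. Its horizon may have any topology and any number of components, and its conformal boundary may be any static one. It will be shown that such a black hole has finitely many growing modes, with rates $\omega_1,\dots,\omega_{n_D}$ say, and that
\be
\#\{\mbox{negative modes}\}=n_T+\sum_{j=1}^{n_D}\Bigl(2\Bigl\lceil\frac{\omega_j}{\kappa}\Bigr\rceil-1\Bigr).
\label{main}
\ee
More precisely, $n_T+n_D$ of the negative modes are static, and for each integer $k\ge1$ the number with Euclidean frequency $\pm k\kappa$ is twice the number of rates $\omega_j>k\kappa$. The integer $n_T$ counts thermodynamic instabilities. For a connected horizon with a well defined heat capacity, it is 1 if that heat capacity is negative and 0 otherwise.

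The next section describes the black holes, the second variation of their free energy, and the number $n_T$. Section three gives a variational description of negative modes, and section four solves the linearised constraints. Growing modes are defined and identified with eigenvectors in section five. Sections six and seven count the time-dependent and the static negative modes respectively, and the last section draws some consequences.

Newton's constant and the anti-de Sitter radius are set to one, and $d=n-1\ge3$, so that $2\Lambda=-d(d-1)$. The letters $c$ and $C$ stand for positive constants.

\section{Thermodynamic Properties of Static Black Holes}

The Euclidean section $\mc M$ of a static black hole has the metric
\be
g=N^2\dd\tau^2+\gamma ,
\ee
where $\gamma$ is a metric on a connected $d$-manifold $\Sigma$ whose boundary is the compact horizon $H=H_1\cup\dots\cup H_q$. Both $\gamma$ and $N$ are smooth up to $H$. The lapse is positive off $H$, while on $H$ it satisfies $N=0$ and $|\nabla N|=\kappa>0$. The period of $\tau$ is $\beta=2\pi/\kappa$. The Einstein equations read
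\be
\nabla^2N=N(\Ric+d\gamma),\qquad \Delta N=dN,\qquad R=-d(d-1),
\label{static}
\ee
where $\nabla^2$ is the Hessian and all quantities refer to $\gamma$. They imply that $H$ is totally geodesic. Its unit normal into $\Sigma$ will be called $\nu$, and $v=\nabla\log N$. Unmarked integrals are over $\Sigma$.

Conformal compactness means that $\Sigma$ can be compactified by a boundary with defining function $x$, such that $x^2\gamma$ and $xN$ have positive $C^2$ extensions. Only its standard consequences are used. At infinity $N\to\infty$, $|v|\to1$, and the sectional curvatures of $g$ tend to $-1$. The geometry there is bounded with all derivatives, so that interior elliptic estimates are uniform.

Let $\mc S$ denote the fields on $\Sigma$ which are smooth up to $H$ and have $\int N(|\nabla h|^2+|h|^2)<\infty$, and let $\mc S_0$ denote those which also vanish on $H$. A perturbation $h$ of $\gamma$ changes the scalar curvature, and the mean curvature $\theta$ of $H$, by
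\be
\begin{aligned}
\delta R(h)&=\dv\dv h-\Delta\tr h-\Ric\cdot h,\\
\delta\theta(h)&=\tfrac12\partial_\nu\tr_Hh-\dv_H\bigl(h(\nu,\cdot)|_{TH}\bigr).
\end{aligned}
\label{dR}
\ee
In particular, for a function $u$, and a vector field $X$ with normal component $s=X\cdot\nu$ on $H$,
\be
\delta R(u\gamma)=(d-1)(-\Delta+d)u,\qquad\delta R(L_X\gamma)=0,\qquad\delta\theta(L_X\gamma)=Js,
\ee
where $J=-\Delta_H-\Ric(\nu,\nu)$ is the Jacobi operator.

For metrics $\gamma'$ which agree with $\gamma$ near infinity, but not necessarily on $H$, put
\be
\mc F[\gamma']=-\int N\{R'+d(d-1)\}\,\dd V'-2\kappa A',
\ee
where $A'$ is the area of $H$. With the usual surface term at infinity added, this equals $16\pi(M-TS)$ on solutions of the Hamiltonian constraint. It is stationary at $\gamma$ by (\ref{static}), the boundary term at $H$ cancelling the variation of the area. Let $U(h)$ be twice its second variation. After an integration by parts $U$ contains only first derivatives, with coefficients of order $N$ at infinity, and so it extends by continuity to $\mc S$. Up to a positive factor it is the canonical energy \cite{HW} of time-symmetric data. Here and below, a quadratic form and its bilinear form share one letter. The \emph{index} of a form is the greatest dimension of a subspace on which it is negative definite.

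The behaviour of $U$ under diffeomorphisms will be important. Since $N$ vanishes on $H$, the first variation of $\mc F$ at any $\gamma'$ in the direction $L_X\gamma'$ is
\[
\int X(N)\{R'+d(d-1)\}\,\dd V'-2\kappa\int_H\theta's'\,\dd A'.
\]
Differentiating this in the direction $h$ gives, for $X$ vanishing near infinity,
\be
U(h,L_X\gamma)=-4\kappa\int_Hs\,\delta\theta(h)\qquad\mbox{if }\delta R(h)=0.
\label{gauge}
\ee

The linearised time-symmetric black hole data, and those of fixed horizon areas, form the spaces
\be
\begin{aligned}
\mc D&=\{h\in\mc S:\ \delta R(h)=0,\ \delta\theta(h)=0\},\\
\mc D_0&=\{h\in\mc D:\ \delta A_1(h)=\dots=\delta A_q(h)=0\}.
\end{aligned}
\ee
Let $m$ and $m_0$ be the indices of $U$ on these spaces. Both will turn out to be finite. The number of thermodynamic instabilities is defined as
\be
n_T=m-m_0,\qquad\mbox{so that}\quad0\le n_T\le q.
\ee

This agrees with the usual notion whenever the latter makes sense. Suppose that the black hole belongs to a smooth family of static solutions labelled by the entropies $S_i=A_i/4$, with temperatures $T_i$ which need not remain equal. Suppose also that the boundary metric is held fixed, in the sense that $h_i=\partial\gamma/\partial S_i$ and $\partial\log N/\partial S_i$ lie in $\mc S$. Then $h_i\in\mc D$. Each member of the family is a stationary point of its own functional $\mc F$, and differentiating this statement gives
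\be
U(h_i,h)=2\int\frac{\partial N}{\partial S_i}\,\delta R(h)+32\pi\sum_j\frac{\partial T_j}{\partial S_i}\,\delta S_j(h)
\ee
for $h$ vanishing near infinity. By a cut-off at infinity this extends to $h\in\mc D$, where the first term is absent. Hence $\mc D$ is the $U$-orthogonal sum of $\mc D_0$ and the span of the $h_i$, and \emph{$n_T$ is the number of negative eigenvalues of the matrix $\partial T_j/\partial S_i$}. For $q=1$, therefore, $n_T=1$ exactly when $\dd T/\dd S<0$.

\section{Nonconformal Negative Modes}

Let $D$ be the connection of $g$, let $\Dv$ be its divergence, and write $\mc R(\phi,\phi)=R_{acbd}\phi^{ab}\phi^{cd}$. A negative mode is a square-integrable, transverse and trace-free (TT) solution of
\be
(G\phi)_{ab}\equiv-D^cD_c\phi_{ab}-2R_{acbd}\phi^{cd}=\lambda\phi_{ab},\qquad\lambda<0.
\ee
Twice the second variation of $I=-\int_{\mc M}(R_g-2\Lambda)$ is the form
\be
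Q(\phi)=\int_{\mc M}|D\phi|^2-2\mc R(\phi,\phi)-2\bigl|\Dv\phi-\tfrac12D\tr\phi\bigr|^2-\tfrac12|D\tr\phi|^2-d(\tr\phi)^2 .
\label{Q}
\ee
It is continuous on the Sobolev space $H^1(\mc M)$, it vanishes when either argument is a Lie derivative $L_\xi g$, and
\be
Q(\phi,ug)=-(d-1)\int_{\mc M}u\,\delta R_g(\phi),\qquad Q(ug)=-d(d-1)\int_{\mc M}|Du|^2+nu^2.
\label{conf}
\ee

Every $\phi\in H^1$ splits continuously as $\phi^{TT}+L_\xi g+ug$, with $\xi\in H^2$ and $u\in H^1$. Indeed, denoting trace-free parts by a circle,
\[
\int_{\mc M}|L^\circ_\xi g|^2=2\int_{\mc M}|D\xi|^2+(1-2/n)(\Dv\xi)^2+d|\xi|^2
\]
is coercive, so that $\Dv(\phi^\circ-L^\circ_\xi g)=0$ can be solved for $\xi$. Since $\delta R_g(\phi^{TT})=0$, the three pieces are $Q$-orthogonal, and therefore
\be
\hat Q(\phi)\equiv\max_{u\in H^1}Q(\phi+ug)=Q(\phi^{TT}).
\label{Qhat}
\ee

With $(\curl\phi)_{abc}=D_a\phi_{bc}-D_b\phi_{ac}$, commuting derivatives gives Koiso's identity \cite{B}
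\be
\int_{\mc M}|D\phi|^2=\int_{\mc M}\tfrac12|\curl\phi|^2+|\Dv\phi|^2+d|\phi|^2+\mc R(\phi,\phi).
\label{koiso}
\ee
For trace-free tensors $\mc R(\phi,\phi)=(1+o(1))|\phi|^2$ at infinity. On TT tensors, then, $Q$ is coercive up to an integral of $|\phi|^2$ over a compact set. The number of negative modes is consequently finite, and equal to the index of $\hat Q$.

Two simplifications follow. First, $\hat Q$ is invariant under rotation and reflection of $\tau$, so its index is the sum of the indices in the sectors of given frequency $k\kappa$ and parity. Secondly, $H$ has codimension two in $\mc M$. A logarithmic cut-off therefore shows that smooth tensors of compact support in $\mc M\setminus H$ are dense in $H^1$, and the index may be computed on these.

Now write a perturbation as
\be
\phi=2aN^2\dd\tau^2+2B_i\,\dd\tau\,\dd x^i+h\equiv(a,B,h).
\ee
Away from $H$, expanding the ADM form of the action to second order gives
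\be
Q(\phi)=\int_0^\beta\dd\tau\Bigl\{K(\partial_\tau h-L_B\gamma)+U(h)-4\int Na\,\delta R(h)\Bigr\},
\label{ADM}
\ee
where
\be
K(h)=\int N^{-1}\bigl(|h|^2-(\tr h)^2\bigr).
\ee
A static shift $B$ is a Kaluza-Klein vector potential $B/N^2$, whose action is of Maxwell form. Hence
\be
K(L_B\gamma)=\int N^3\,|\dd(B/N^2)|^2\ge0 .
\label{maxwell}
\ee
Since $\hat Q\ge Q$, the static sector of odd parity has no negative modes.

A version of (\ref{ADM}) which reaches the horizon is also needed. For static $\phi=(a,0,h)$ one finds
\be
|D\phi|^2=|\nabla h|^2+4|\nabla a|^2+2|h(v)-2av|^2,\qquad\Dv\phi=\dv h+h(v)-2av.
\label{comp}
\ee
Let $a,h\in\mc S$ satisfy the regularity condition
\be
h(\nu,\cdot)=2a\nu\quad\mbox{on }H.
\label{reg}
\ee
Then $\phi\in H^1$, and $D\phi$ is bounded near $H$. The metric $g+\epsilon\phi$ is static, with $|\nabla N|=\kappa$ on $H$ for every $\epsilon$. Its scalar curvature is $R-2\Delta N/N$, and the second term contributes $-2\beta\kappa A$ to $I$. The integrations by parts leading to (\ref{Q}) produce no terms at $H$, because $\phi$ and $D\phi$ are bounded there. So (\ref{ADM}) continues to hold, and in particular
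\be
Q(a,0,h)=\beta\,U(h)\qquad\mbox{if (\ref{reg}) holds and either $a=0$ or $\delta R(h)=0$.}
\label{QU}
\ee

\section{General Solutions of the Constraints}

Call a field on $\Sigma$ a \emph{test field} if it is smooth and compactly supported in $\Sigma\setminus H$. Put $\ell=N/(1+N)$. Let $\mc E$ and $\mc X$ be the completions of the test fields in the norms
\be
\|h\|^2=\int N\bigl(|\nabla h|^2+\ell^{-2}|h|^2\bigr),\qquad
\|X\|_{\mc X}^2=\int N\bigl(|\nabla^2X|^2+\ell^{-2}|\nabla X|^2+\ell^{-4}|X|^2\bigr),
\ee
where $\mc E$ is used for functions as well as tensors. Cut-offs in $\log N$ show that every field of finite norm belongs to the completion, so that $\mc S_0\subset\mc E$. If $a,h\in\mc E$ then $(a,0,h)\cos k\kappa\tau$ lies in $H^1(\mc M)$. The forms $K$, $U$ and $\int Na\,\delta R(h)$ are bounded on $\mc E$, the last after an integration by parts, and so (\ref{ADM}) extends to such fields.

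Two facts about the operator $-\Delta+d$ will be used. The first is uniqueness. For $u\in\mc E$, equations (\ref{static}) give
\be
\int\nabla u\cdot\nabla(Nu)+dNu^2=\int N\bigl(|\nabla u|^2+\tfrac d2u^2\bigr),
\label{unique}
\ee
so that $(-\Delta+d)u=0$ has no non-zero solution in $\mc E$.

The second is existence. Let $W=N+C$, with $C$ so large that $|\nabla W|\le1.1\,W$. Let $w=W^p$ with $|p|\le3$, and let $H^1(w)$ have the squared norm $\int w(|\nabla f|^2+f^2)$. The form $b(f,u)=\int\nabla f\cdot\nabla u+dfu$ is bounded on $H^1(w)\times H^1(w^{-1})$, and
\be
b(f,wf)\ge\int w\bigl(|\nabla f|^2-3.3\,|f||\nabla f|+df^2\bigr)
\label{LM}
\ee
is coercive, because $3.3^2<4d$. By the Lax-Milgram lemma, the Dirichlet and Neumann problems for $-\Delta+d$ at $H$ are uniquely solvable in $H^1(w)$. Smooth data give solutions smooth up to $H$. A subscript in $H^1_0(w)$ indicates vanishing on $H$, and Hardy's inequality gives $H^1_0(W)\subset\mc E$.

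Now define
\be
\mc C=\{h\in\mc E:\delta R(h)=0\},\qquad\mc T=\{h\in\mc E:\tr h=0,\ \dv(h/N)=0\}.
\ee
For $h=Np\in\mc T$ one has $\dv\dv h=p\cdot\nabla^2N=\Ric\cdot h$, and so $\mc T\subset\mc C$. The main step of this section is a weighted form of York's decomposition \cite{Y}. \emph{Every $h\in\mc E$ can be written as}
\be
h=h_0+L_X\gamma+u\gamma,\qquad h_0\in\mc T,\qquad\|h_0\|+\|X\|_{\mc X}+\|u\|\le C\|h\|.
\label{york}
\ee

To prove this, let $[Z]^2=\int N^{-1}(|\nabla Z|^2+\ell^{-2}|Z|^2)$ for vector fields, and let $\Omega$ denote a sufficiently large compact subset of $\Sigma\setminus H$. The vector field $v/N$ has norm at most $C/(N\ell)$ and divergence $(d-2|v|^2)/N$. Reverse its sign near $H$ and cut it off in between. Its divergence is then at least $c/(N\ell^2)$ outside $\Omega$, and integrating against $|Z|^2$ gives the Hardy inequality
\be
[Z]^2\le C\int N^{-1}|\nabla Z|^2+C\int_\Omega|Z|^2
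\label{hardy}
\ee
for test fields.

Next, let $\sigma$ be any function with $0\le\sigma\le\min(1,N)$, and write
\[
E=\sigma(v\otimes Z+Z\otimes v)^\circ,\qquad y=\dv Z,\qquad z=Z\cdot v .
\]
Integrating by parts, and using $\nabla^2N^{-1}=N^{-1}(2v\otimes v-\Ric-d\gamma)$, gives
\begin{multline}
\tfrac12\int N^{-1}\bigl(|L^\circ_Z\gamma|^2-|E|^2\bigr)=\int N^{-1}\Bigl\{\bigl|\nabla Z-\tfrac yd\gamma\bigr|^2+\bigl(1-\tfrac1d\bigr)y^2-2yz\\
+\Bigl(2-\sigma^2\bigl(1-\tfrac2d\bigr)\Bigr)z^2-\bigl(2\Ric+d\gamma+\sigma^2|v|^2\gamma\bigr)(Z,Z)\Bigr\}.
\end{multline}
The quadratic form in $(y,z)$ is uniformly positive definite, since $(1-1/d)(1+2/d)>1$ for $d>2$. The last term, with its sign, is bounded by $C|Z|^2$ near $H$ and is at least $(d-3-o(1))|Z|^2$ at infinity. Its negative part is thus $o(\ell^{-2})|Z|^2$ at both ends, and (\ref{hardy}) yields
\be
\int N^{-1}\bigl(|L^\circ_Z\gamma|^2-|E|^2\bigr)\ge c[Z]^2-C\int_\Omega|Z|^2,
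\label{korn}
\ee
uniformly in $\sigma$.

Take first $\sigma=0$. By (\ref{korn}) and Rellich's theorem, the map $Z\mapsto L^\circ_Z\gamma$ from the $[\,\cdot\,]$-completion of the test fields into $L^2(N^{-1}\dd V)$ has closed range. Projecting $h^\circ$ onto this range gives an $X$ with $[X]\le C\|h\|$, such that $h_0=h^\circ-L^\circ_X\gamma$ is orthogonal to the range. This says that $\dv(h_0/N)=0$.

The decay of $X$ is improved by Agmon's method. For $0<\epsilon\le1$ put $w=(1+N)/(1+\epsilon N)$ and $Z=wX$. Then $\nabla\log w=\sigma v$ with $\sigma$ as above, and the orthogonality of $h_0$ to $L^\circ_{w^2X}\gamma$ reads
\[
\int N^{-1}\bigl(|L^\circ_Z\gamma|^2-|E|^2\bigr)=\int N^{-1}w\,h^\circ\cdot(L^\circ_Z\gamma+E)\le C\|h\|\,[Z].
\]
By (\ref{korn}), $[wX]\le C\|h\|$ uniformly in $\epsilon$, and hence $[(1+N)X]\le C\|h\|$. This bounds the last two terms of $\|X\|_{\mc X}^2$. The first is bounded by summing the interior estimate for the elliptic system
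\[
\dv L^\circ_X\gamma=(L^\circ_X\gamma)(v)+\dv h^\circ-h^\circ(v)
\]
over a cover of bounded overlap by balls of radius comparable to $\ell$. Setting $u=(\tr h-2\dv X)/d$ completes the proof of (\ref{york}).

The function $u$ in (\ref{york}) satisfies $\delta R(u\gamma)=\delta R(h)$, and by (\ref{unique}) this determines it. It follows that $\mc C$ consists exactly of the tensors $h_0+L_X\gamma$ with $h_0\in\mc T$ and $X\in\mc X$. By (\ref{gauge}), (\ref{maxwell}) and continuity,
\be
\begin{gathered}
U(h,L_X\gamma)=0\quad(h\in\mc C),\qquad K(h_0,L_X\gamma)=0,\\
U(h_0+L_X\gamma)=U(h_0),\qquad K(h_0+L_X\gamma)\ge K(h_0).
\end{gathered}
\label{split}
\ee
Moreover, if $h'$ is a test tensor, its $u$ is the Dirichlet solution in $H^1_0(W)$, and $h'-u\gamma\in\mc C\cap\mc S_0$. By the bound in (\ref{york}), \emph{tensors of this form are dense in $\mc C$}.

\section{The Spectrum of Growing Modes}

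A \emph{growing mode} of rate $\omega>0$ is a smooth solution of the linearised Einstein equations, in the exterior of the Lorentzian black hole $-N^2\dd t^2+\gamma$, of the form
\be
e^{\omega t}\bigl(-2Nf\,\dd t^2+h\bigr),\qquad\tr h=0,\quad h\in\mc E,\quad f\in H^1_0(W^{-1}).
\label{mode}
\ee
Thus the shift vanishes, the slices are maximal, the energy is finite, and the boundary metric and the zero set of the lapse are unchanged. The field equations follow from (\ref{ADM}) with $\tau=it$. The constraints say that $h\in\mc T$, and the remaining equations are
\be
Q_\omega(h,h')=2\int f\,\delta R(h')\quad\mbox{for all test tensors }h',\qquad Q_\omega\equiv\omega^2K+U.
\label{eom}
\ee

For $h\in\mc T$ one has $\dv h=h(v)$. Applying (\ref{Q}) and (\ref{comp}) to $(0,0,h)$, first directly and then through (\ref{koiso}), gives two expressions for the potential energy:
\begin{align}
U(h)&=\int N\bigl(|\nabla h|^2-6|h(v)|^2-2\mc R(h,h)\bigr)\label{U1}\\
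&=\int N\bigl(\tfrac12|\curl h|^2-3|h(v)|^2+d|h|^2-\mc R(h,h)\bigr).\label{U2}
\end{align}
In the second, the curl is taken on $\Sigma$. Its trace is $h(v)$, so $\frac12|\curl h|^2\ge|h(v)|^2/(d-1)$. Also $|h(v)|^2\le(1-1/d)|v|^2|h|^2$, since $h$ is trace-free. At infinity the bracket in (\ref{U2}) is therefore at least
\[
\Bigl(d-1-\frac{3d-4}{d}-o(1)\Bigr)|h|^2=\Bigl(\frac{(d-2)^2}{d}-o(1)\Bigr)|h|^2,
\]
and elsewhere it is at least $-C|h|^2/N^2$. Adding a small multiple of (\ref{U1}) shows that
\be
U(h)+CK(h)\ge c\|h\|^2\qquad\mbox{on }\mc T.
\ee
Hence $U$ is a closed and semi-bounded form, with domain $\mc T$, in the Hilbert space $\mc H$ obtained by completing $\mc T$ in the norm $K^{1/2}$. Let $\mc A$ be the associated self-adjoint operator.

\emph{The growing modes of rate $\omega$ are exactly the eigenvectors of $\mc A$ with eigenvalue $-\omega^2$.} To see this, let $h'$ be a test tensor and $u\in H^1_0(W)$ its Dirichlet solution. For any $f\in H^1_0(W^{-1})$,
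\be
\int f\,\delta R(h')=(d-1)\,b(f,u).
\label{green}
\ee
Suppose that (\ref{eom}) holds. Applying it to pure trace tensors, and using continuity, gives
\be
Q_\omega(h,u\gamma)=2(d-1)\,b(f,u)\qquad\mbox{for all }u\in H^1_0(W).
\label{lapse}
\ee
By (\ref{green}), then, $Q_\omega(h,h'-u\gamma)=0$. By density $Q_\omega(h,\cdot)$ vanishes on $\mc C$, and so $\mc Ah=-\omega^2h$.

Conversely, if $h$ is such an eigenvector then $Q_\omega(h,\cdot)$ vanishes on $\mc C$, by (\ref{split}). Define $f$ by (\ref{lapse}), which is uniquely solvable by (\ref{LM}). Then (\ref{eom}) follows from (\ref{green}). Because $\tr h=0$ and $\dv h=h(v)$, the equation for $f$ contains at most first derivatives of $h$, while (\ref{eom}) is a Laplace-type equation for $h$ with a source of second order in $f$. Both fields are therefore smooth off $H$.

Some of these modes are spurious. Given any smooth function on $H$, let $\alpha\in H^1(W^3)$ be the solution of $(-\Delta+d)\alpha=0$ with these boundary values, and put
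\be
P_\alpha=N\nabla^2\alpha-\alpha\nabla^2N=\tfrac12L_Y\gamma,\qquad Y=N\nabla\alpha-\alpha\nabla N.
\ee
Weighted interior estimates show that $P_\alpha\in\mc S_0$, and that $Y$ belongs to $\mc X$ once it is cut off near $H$. By (\ref{static}),
\[
P_\alpha/N=\nabla^2\alpha-\gamma\Delta\alpha-\alpha\Ric ,
\]
and this is trace-free and divergence-free, so that $P_\alpha\in\mc T$. It is also the formal adjoint of $\delta R$ applied to $\alpha$. For $h\in\mc C\cap\mc S_0$, Green's identity and (\ref{gauge}) with $Y\cdot\nu=-\kappa\alpha$ then give
\be
K(h,P_\alpha)=-2\int_H\alpha\,\delta\theta(h),\qquad U(h,P_\alpha)=2\kappa^2\int_H\alpha\,\delta\theta(h).
\label{pair}
\ee
By density, $\mc AP_\alpha=-\kappa^2P_\alpha$. The corresponding solution is pure gauge, being generated by $\frac12e^{\kappa t}(\kappa\alpha N^{-1}\partial_t+Y)$, and it merely displaces the bifurcation surface along the horizon. Since $\delta\theta(P_\alpha)=-\frac12\kappa J\alpha$, the first relation in (\ref{pair}) also gives
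\be
\kappa\int_H\alpha J\alpha=K(P_\alpha)\ge0,
\label{jacobi}
\ee
which is the familiar stability of the horizon as a minimal surface.

Let $\mc H_0$ be the orthogonal complement of all the $P_\alpha$ in $\mc H$, and let $\mc T_0=\mc T\cap\mc H_0$. As the complement of a space of eigenvectors, $\mc H_0$ reduces $\mc A$. From now on only growing modes in $\mc H_0$ are counted, which is no restriction unless $\omega=\kappa$. Let $\mc N(\omega)$ be the dimension of the spectral subspace of $\mc A$ in $\mc H_0$ for the interval $(-\infty,-\omega^2)$. By the min-max principle,
\be
\mc N(0)=\mbox{index of $U$ on $\mc T_0$},\qquad\mc N(\omega)=\mbox{index of $Q_\omega$ on $\mc T$}\quad(\omega\ge\kappa).
\label{minmax}
\ee
In the second relation the $P_\alpha$ do not contribute, since their rate is exactly $\kappa$.

\section{Time-Dependent Negative Modes}

Fix $\omega=k\kappa$ with $k\ge1$. The two parities are exchanged by a shift of $\tau$, so it suffices to consider
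\be
\phi=(a\cos\omega\tau,\ B\sin\omega\tau,\ h\cos\omega\tau).
\ee
For these fields (\ref{ADM}) becomes
\be
\frac2\beta\,Q(\phi)=K(\omega h+L_B\gamma)+U(h)-4\int Na\,\delta R(h).
\label{sector}
\ee
The conformal factors in this sector are the functions $u\cos\omega\tau$ with $u\in\mc E$. The index of $\hat Q$ in the sector will be shown to equal $\mc N(\omega)$.

Suppose first that $\hat Q$ is negative definite on a finite-dimensional space of test fields $(a,B,h)$. On a basis, and then by linearity, use (\ref{york}) to write
\[
h+\omega^{-1}L_B\gamma=h_0+L_X\gamma+u\gamma .
\]
The perturbation $\phi-ug\cos\omega\tau$ satisfies the Hamiltonian constraint, so that its lapse drops out of (\ref{sector}). By (\ref{Qhat}) and (\ref{split}),
\be
\frac2\beta\,\hat Q(\phi)\ge\frac2\beta\,Q(\phi-ug\cos\omega\tau)=\omega^2K(h_0+L_X\gamma)+U(h_0)\ge Q_\omega(h_0).
\ee
The map $\phi\mapsto h_0$ is therefore injective, and $Q_\omega$ is negative definite on its image. So the index is at most $\mc N(\omega)$.

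For the opposite inequality, take $h\in\mc T$ and a test function $a$, and put $\phi_a=(a,0,h)\cos\omega\tau$. Then $Q(\phi_a)=\frac\beta2Q_\omega(h)$, whatever $a$ may be. Give the functions $u\in\mc E$ the equivalent squared norm $-Q(ug\cos\omega\tau)$. Completing the square in (\ref{Qhat}) gives
\be
\hat Q(\phi_a)=\frac\beta2\,Q_\omega(h)+\|\Gamma_a\|^2,
\label{square}
\ee
where $\Gamma_a$ is the linear functional
\[
\Gamma_a(u)=Q(\phi_a,ug\cos\omega\tau)=\Gamma_0(u)-\beta\int Na\,\delta R(u\gamma).
\]
If the last integral vanishes for every test function $a$, then $(-\Delta+d)u=0$, and so $u=0$ by (\ref{unique}). The functionals $\Gamma_a-\Gamma_0$ are consequently dense in the dual of $\mc E$, and $a$ may be chosen to make $\|\Gamma_a\|$ as small as desired.

Make such a choice for each element of a basis of a finite-dimensional space on which $Q_\omega$ is negative definite, and extend it linearly. By (\ref{square}), the result is a space of the same dimension on which $\hat Q$ is negative definite. Including both parities, therefore,
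\be
\#\{\mbox{negative modes of frequency }\pm k\kappa\}=2\,\mc N(k\kappa),\qquad k\ge1.
\label{resultk}
\ee

\section{Static Negative Modes}

In the static sector the conformal factor need not vanish on the horizon, and this is what allows the area to change. Two equalities remain to be shown: that the number of static negative modes is $m$, and that $m_0=\mc N(0)$. Each construction below is linear in the perturbation, or is made so by carrying it out on a basis. An inequality between quadratic forms, or convergence of their values, then gives the corresponding inequality between indices.

Let $\phi=(a,0,h)$ be a static test field. Let $u\in H^1(W)$ solve $\delta R(h+u\gamma)=0$ with the Neumann condition on $H$. Then $h+u\gamma\in\mc D$, and $\phi+ug$ satisfies (\ref{reg}). By (\ref{QU}),
\be
\hat Q(\phi)\ge Q(\phi+ug)=\beta\,U(h+u\gamma),
\ee
so there are at most $m$ static negative modes.

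Conversely, let $h\in\mc D$. Using (\ref{LM}), solve for $f\in H^1(W^{-1})$ the Neumann problem
\be
(\Delta-d)f=h\cdot\nabla^2N+\bigl(\dv h-\tfrac12\nabla\tr h\bigr)\cdot\nabla N,\qquad\partial_\nu f=\tfrac12\kappa\,h(\nu,\nu)\ \mbox{ on }H.
\label{neumann}
\ee
The differential equation says that $\Delta N/N$ is unchanged under $(\delta N,\delta\gamma)=(f,h)$, and hence so is $R_g$. In general $f\ne0$ on $H$, so that the horizon has moved, and it must be moved back. Choose $X$, vanishing near infinity, with $X=s\nu$ on $H$ where $s=-f/\kappa$. Choose its normal derivative so that $(h+L_X\gamma)(\nu,\cdot)$ has no component tangent to $H$. Put
\be
h'=h+L_X\gamma,\qquad a=\bigl(f+X(N)\bigr)/N.
\ee
The numerator of $a$ vanishes on $H$, so $a\in\mc S$. Since $\nabla^2N=0$ on $H$, the boundary condition in (\ref{neumann}) gives $2a=h'(\nu,\nu)$ there. Thus $\phi=(a,0,h')$ satisfies (\ref{reg}) and lies in $H^1$.

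Furthermore $\delta R_g(\phi)=0$ off $H$. By (\ref{conf}) and density, $Q(\phi,ug)=0$ for every $u\in H^1$, so that the maximum in (\ref{Qhat}) is attained at $u=0$. Equations (\ref{QU}), (\ref{gauge}) and (\ref{jacobi}) now give
\be
\hat Q(\phi)=\beta\,U(h')=\beta\Bigl(U(h)-4\kappa\int_HsJs\Bigr)\le\beta\,U(h).
\ee
Hence
\be
\#\{\mbox{static negative modes}\}=m,
\label{result0}
\ee
and in particular $m$ and $m_0$ are finite.

To compare $m_0$ with $\mc N(0)$, the gauge modes must be projected out. For $h\in\mc C\cap\mc S_0$, solve $J\alpha=-2\delta\theta(h)/\kappa$ with $\alpha$ orthogonal to the kernel of $J$, and put $\Pi h=P_\alpha$. This is possible because an element $\alpha_0$ of the kernel has $P_{\alpha_0}=0$ by (\ref{jacobi}), and so is orthogonal to $\delta\theta(h)$ by (\ref{pair}). Then $h-\Pi h$ vanishes on $H$ and has $\delta\theta=0$, so it lies in $\mc D_0$. By (\ref{pair}) it is orthogonal to every $P_\alpha$. Thus $\Pi$ is the orthogonal projection in $L^2(N^{-1}\dd V)$ onto the closed span of the gauge modes, and
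\be
U(h-\Pi h)=U(h)+\kappa^2K(\Pi h),\qquad K(\Pi h)\le C\int_H\delta\theta(h)^2 .
\label{proj}
\ee

Let $h\in\mc T_0$, and approximate it in $\mc E$ by tensors $h_j\in\mc C\cap\mc S_0$. Since $h$ is orthogonal to the gauge modes, $K(\Pi h_j)\to0$. The tensors $h_j-\Pi h_j\in\mc D_0$ then have energies tending to $U(h)$, and so $\mc N(0)\le m_0$.

Finally, let $h\in\mc D_0$. The function $\tr_Hh$ has zero integral over each component of $H$, so it is the divergence of a vector field on $H$. By adding $L_X\gamma$, with $X$ tangent to $H$ and with a suitable normal derivative, one may therefore arrange that
\be
\tr_Hh=0,\qquad h(\nu,\cdot)=0\qquad\mbox{on }H.
\ee
This changes neither $\delta\theta$ nor, by (\ref{gauge}), $U$. Let $\rho$ be the distance from $H$. Since $\delta\theta(h)=0$, equation (\ref{dR}) gives $\partial_\nu\tr_Hh=0$, and hence
\be
\tr h-h(\partial_\rho,\partial_\rho)=O(\rho^2),\qquad(\dv h-\nabla\tr h)\cdot\partial_\rho=O(\rho).
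\label{small}
\ee

Choose cut-offs $\chi_j(\rho)$, equal to 0 for $\rho\le e^{-2j}$ and to 1 for $\rho\ge e^{-j}$, with $|\rho\chi_j'|+|\rho^2\chi_j''|\le C/j$. Then
\be
\delta R(\chi_jh)=2\nabla\chi_j\cdot(\dv h-\nabla\tr h)+(h-\gamma\tr h)\cdot\nabla^2\chi_j=O(1/j),
\ee
by (\ref{small}) and because $\nabla^2\rho=O(\rho)$. Let $u_j$ be the Dirichlet solution for which $h_j=\chi_jh+u_j\gamma$ lies in $\mc C\cap\mc S_0$. It tends to zero in $H^1_0(W)$, and also in $H^2$ near the horizon. Hence $\delta\theta(h_j)=\frac12(d-1)\partial_\nu u_j$ tends to zero in $L^2(H)$.

The field $(0,0,h)$ satisfies (\ref{reg}), and $\int\rho\,\chi_j'^2\,\dd\rho\to0$. So $(0,0,h_j)\to(0,0,h)$ in $H^1(\mc M)$, and (\ref{QU}) gives $U(h_j)\to U(h)$. By (\ref{proj}), $U(h_j-\Pi h_j)\to U(h)$ as well. The tensor $h_j-\Pi h_j$ lies in $\mc C$ and is orthogonal to the gauge modes. By (\ref{split}) its $\mc T$-part lies in $\mc T_0$ and has the same energy. Thus $m_0\le\mc N(0)$, and so
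\be
\mc N(0)=m_0<\infty .
\label{resultD}
\ee

The negative spectrum of $\mc A$ in $\mc H_0$ therefore consists of finitely many eigenvalues $-\omega_j^2$. Their number, with multiplicity, is $n_D=m_0$, and $\mc N(\omega)$ is the number of rates $\omega_j>\omega$. By (\ref{result0}) there are $n_T+n_D$ static negative modes. By (\ref{resultk}) the $j$th growing mode adds two more for each of the $\lceil\omega_j/\kappa\rceil-1$ integers $k\ge1$ with $k\kappa<\omega_j$. This proves (\ref{main}).

\section{Discussion and Further Applications}

Every term in (\ref{main}) is non-negative. \emph{A static black hole therefore has no negative mode if and only if it has no growing mode and no thermodynamic instability.} This supplies the converse to Reall's argument, and shows what must be added for the converse to hold. The heat capacity alone decides the existence of a negative mode for all dynamically stable black holes, and these never have more than $q$ negative modes. A dynamically unstable black hole has a negative mode whatever its heat capacity.

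The restriction to static perturbations, which is commonly made when searching for negative modes, is also justified in general. If there is no static negative mode then $n_D=0$, and so there is no negative mode at all. More precisely, the number of negative modes of frequency $\pm k\kappa$ is non-increasing in $k\ge1$, and a time-dependent one exists exactly when some Lorentzian perturbation grows faster than $e^{2\pi Tt}$.

For Schwarzschild-anti-de Sitter with horizon radius $r_+$,
\be
T=\frac{(n-3)+(n-1)r_+^2}{4\pi r_+}.
\ee
Variations of the mass decay like $r^{-d}$, and so define elements of $\mc S$ when proper distance is used as the coordinate near $H$. All the constructions above commute with rotations, once the choices made are averaged, so (\ref{main}) also holds within the spherically symmetric sector. In that sector $\mc T$ is one-dimensional, because $\dv(h/N)=0$ forces the radial component of $h/N$ to be a multiple of $r^{-d}$. It is spanned by the gauge mode with $\alpha=1$ on $H$, which is non-zero by (\ref{jacobi}) since $J1=(d-1)\kappa/r_+$. There is thus no spherical growing mode. For every $n\ge4$, and with arbitrary time dependence allowed, there is exactly one spherically symmetric negative mode when $r_+^2<(n-3)/(n-1)$, and none otherwise. This contains the threshold found numerically in \cite{P}. The remaining part of (\ref{main}) shows that non-spherical negative modes are absent precisely when the Lorentzian solution has no growing mode.

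The result may equally be read in the other direction, so that Riemannian criteria give Lorentzian information. For example, on trace-free tensors $\mc R(\phi,\phi)\le\{(n-2)k_{\max}+d\}|\phi|^2$, where $k_{\max}$ is the largest sectional curvature \cite[Lemma 12.71]{B}. By (\ref{koiso}), a Euclidean section of non-positive curvature has no negative mode. Any such black hole consequently has no growing mode, and its matrix $\partial T_j/\partial S_i$, when defined, is positive semi-definite.

Some limitations should be noted. Formula (\ref{main}) counts strictly negative modes, and says nothing about zero modes. Growing modes have been defined by finiteness of the energy on the static slices, and their smooth extension through the future horizon has not been discussed. By (\ref{resultD}), however, their absence is equivalent to positivity of the canonical energy on $\mc D_0$, so that the notion of stability used here agrees with the usual one. Rotation and matter fields are not treated. Lastly, the analysis is quadratic, and so does not address the suggestion in \cite{P} that a large black hole of negative action is a global minimum.

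\end{document}
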